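\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dn}{\partial_n}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Hot spots in convex solids of revolution]{On hot spots of antisymmetric Neumann eigenfunctions in convex solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the hot spots conjecture for a bounded convex domain $\Omega\subset\R^3$ which is invariant under rotations about an axis. No smoothness and no other symmetry is assumed. Our main result states that the lowest Neumann eigenfunction of the form $\psi(r,z)\cos\theta$ attains its maximum and its minimum only on $\partial\Omega$. This is a three-dimensional counterpart of Pascu's theorem on antisymmetric eigenfunctions of convex planar domains.

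It follows that the strict hot spots conjecture holds for every convex solid of revolution which has no axisymmetric second eigenfunction. This includes all convex solids of revolution whose height is at most two thirds of their radius. The proof compares $\psi$ with a solution which is separated in spherical coordinates adapted to a supposed interior maximum.
\end{abstract}

\maketitle

\section{Introduction}

The temperature of an insulated body is governed, for large times and generic initial data, by a second eigenfunction of the Neumann Laplacian. The `hot spots' conjecture of J.~Rauch asserts that such an eigenfunction attains its extreme values only on the boundary (see \cite{BB1999} for several versions).

In the plane the conjecture fails for some domains with holes \cite{BW1999}. It was proved for convex domains with two axes of symmetry \cite{JN2000}, for lip domains \cite{AB2004} and for triangles \cite{JM2020}. Pascu \cite{P2002} proved it for antisymmetric second eigenfunctions of convex $C^{1,\alpha}$ domains with one axis of symmetry. A proof for all smooth simply connected planar domains was recently given in \cite{O2026}, and it was extended to non-smooth domains in \cite{B2026}, \cite{DJYZ2026}, \cite{L2026}.

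Much less is known in higher dimensions. The conjecture fails for some starlike domains in $\R^3$ \cite{AB2026} and for some convex domains of large dimension \cite{dDP2024}. Positive results concern cylinders \cite{K1985}, the generalized lip domains and related symmetric domains of Yang \cite{Y2011} and of Kennedy and Rohleder \cite{KR2024}, and the long rotationally symmetric domains of Chen, Li and Wang \cite{CLW2019}. In \cite{Y2011} and \cite{KR2024} the normal vector has at most two non-zero coordinates, which among convex solids of revolution allows only cylinders. The paper \cite{CLW2019} treats the eigenfunction which is odd in the axial variable, so it requires a plane of symmetry perpendicular to the axis. In these three papers the eigenfunction is shown to be monotone in a fixed direction.

In this paper we solve Pascu's antisymmetric problem for all convex solids of revolution in $\R^3$, with the plane of antisymmetry containing the axis. Pascu's proof relies on conformal invariance, which is not available here, and we do not use monotonicity. We argue by contradiction and study the nodal domains of the difference between the eigenfunction and an explicit solution with the same critical point. In the plane this scheme was used by Miyamoto \cite{M2009}, with a radial solution. Closest to our argument is the recent planar work of Deng, Jiang and Yang \cite{DJY2026}. They compare the eigenfunction with a plane wave determined by the boundary point nearest to a maximum point, and they control the normal vectors by an inscribed disc. The equation considered below has no solutions of either kind. Our main task is to find a replacement and to determine the sign of its normal derivative.

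\subsection{Neumann problem}

Let $\Omega\subset\R^3$ be a bounded convex domain. We consider the problem
\begin{equation}\label{neumann}
\Delta u+\mu u=0\quad\text{in }\Omega,\qquad \dn u=0\quad\text{on }\partial\Omega,
\end{equation}
understood in the weak sense. Here $\dn$ is the outer normal derivative. The eigenvalues form a sequence $0=\mu_1<\mu_2\le\mu_3\le\dots$. The eigenfunctions are real analytic in $\Omega$ and continuous on $\overline\Omega$ (see \cite{N2011}). An eigenfunction corresponding to $\mu_2$ is called a \emph{second eigenfunction}. The \emph{strict hot spots conjecture} holds for $\Omega$ if every second eigenfunction $u$ satisfies
\begin{equation}\label{HS}
\min_{\partial\Omega}u<u(x)<\max_{\partial\Omega}u,\qquad x\in\Omega .
\end{equation}

\subsection{Solids of revolution}

Let $(r,\theta,z)$ be cylindrical coordinates and let $\Omega$ be invariant under rotations about the $z$-axis. The section of $\Omega$ by the open half-plane $\{\theta=0,\ r>0\}$ is a convex domain $D$ in the $(r,z)$-plane. The set $\Gamma=\partial D\cap\{r>0\}$ is an open arc which joins the upper pole $Z_+$ of $\Omega$ to the lower pole $Z_-$. By convexity and symmetry of $\Omega$, the outer normal $n=(n_r,n_z)$ satisfies $n_r\ge0$ on $\Gamma$. We call $R=\sup_D r$ the \emph{radius} and $H=|Z_+-Z_-|$ the \emph{height} of $\Omega$.

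There is a basis of eigenfunctions of the form $f(r,z)\cos m\theta$ and $f(r,z)\sin m\theta$, where $m=0,1,2,\dots$. They correspond to the Rayleigh quotient
\begin{equation}\label{rayleigh}
\frac{\int_D\bigl(|\nabla f|^2+m^2r^{-2}f^2\bigr)\,r\,dr\,dz}{\int_D f^2\,r\,dr\,dz}.
\end{equation}
Let $\mu_{m,1}$ be the least positive eigenvalue with a given $m$. By \eqref{rayleigh} we have $\mu_{m,1}>\mu_{1,1}$ for $m\ge2$, so that
\begin{equation}\label{mu2}
\mu_2=\min(\mu_{0,1},\mu_{1,1}).
\end{equation}
For $m=1$ the minimizer $\psi$ of \eqref{rayleigh} is unique up to a factor, and we take it positive in $D$. It is continuous on $\overline D$ and vanishes on the axis. With $\mu=\mu_{1,1}$ it solves
\begin{equation}\label{eq}
\frac{\partial^2 f}{\partial r^2}+\frac1r\frac{\partial f}{\partial r}+\frac{\partial^2 f}{\partial z^2}+\Bigl(\mu-\frac1{r^2}\Bigr)f=0 .
\end{equation}

\subsection{Statement of results}

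We prove the following theorem.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^3$ be a bounded convex solid of revolution.
\begin{enumerate}
\item[(i)] The function $\psi$ attains its maximum over $\overline D$ only on $\Gamma$. Equivalently, the eigenfunction $u=\psi(r,z)\cos\theta$ satisfies \eqref{HS}.
\item[(ii)] Every second eigenfunction which is odd with respect to a plane containing the axis satisfies \eqref{HS}.
\item[(iii)] If $\mu_{1,1}<\mu_{0,1}$, then $\mu_2$ has multiplicity $2$ and the strict hot spots conjecture holds for $\Omega$.
\end{enumerate}
\end{theorem}

Part (i) holds whether or not $\mu_{1,1}$ is the second eigenvalue. The assumption in (iii) says that $\Omega$ is oblate in a spectral sense. For a circular cylinder it holds exactly when $H<\pi R/j'_{1,1}\approx1.7R$, where $j'_{1,1}\approx1.8412$ is the first positive zero of the derivative of the Bessel function $J_1$. For an arbitrary profile we have the following sufficient condition, which we do not claim to be sharp.

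\begin{proposition}\label{prop:flat}
Let $\Omega\subset\R^3$ be a bounded convex solid of revolution. If $\diam D\le1.21R$, in particular if $H\le 2R/3$, then $\mu_{1,1}<\mu_{0,1}$. Hence the strict hot spots conjecture holds for $\Omega$.
\end{proposition}

These results do not settle the conjecture for all convex solids of revolution, because we do not treat second eigenfunctions with a non-zero axisymmetric part. If $\mu_{0,1}=\mu_{1,1}$, we obtain \eqref{HS} only on a two-dimensional subspace of the eigenspace. Our proof also uses the fact that the maximum is global, so it does not exclude other interior critical points.

\subsection{Organization of the paper}

In Section 2 we estimate the eigenvalues, prove Proposition \ref{prop:flat} and record a maximum principle. In Section 3 we suppose that $\psi$ has an interior maximum, and we construct and estimate the comparison function. In Section 4 we study the sign of its normal derivative. In Section 5 we examine nodal domains and prove Theorem \ref{th:main}.

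From now on $\mu=\mu_{1,1}$, and $\psi$ is normalized by $\max_{\overline D}\psi=1$.

\section{Eigenvalue estimates and a maximum principle}

We begin with an upper bound for $\mu$, which is needed for both of our results.

\begin{lemma}\label{lem:upper}
We have $\mu R^2\le 20/3$.
\end{lemma}

\begin{proof}
Let $\ell(r)$ be the length of the vertical section of $D$. This function is concave and positive on $(0,R)$, so $\ell(r)/(R-r)$ is nondecreasing. Chebyshev's integral inequality for the measure $r(R-r)\,dr$ gives
\[
\frac{\int_0^R r^3\ell(r)\,dr}{\int_0^R r\,\ell(r)\,dr}\ge
\frac{\int_0^R r^3(R-r)\,dr}{\int_0^R r(R-r)\,dr}=\frac{3R^2}{10}.
\]
It remains to take $m=1$ and $f=r$ in \eqref{rayleigh}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
We use the weighted Payne--Weinberger inequality \cite[Theorem 1.1]{FNT2012}. It states that if $\omega\ge0$ is log-concave on a bounded convex domain of diameter $d$ and $\int f\omega=0$, then $\int|\nabla f|^2\omega\ge\pi^2d^{-2}\int f^2\omega$. For the domain $D$ and the weight $\omega=r$ we get
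\[
\mu_{0,1}R^2\ge\frac{\pi^2}{1.21^2}>6.7>\frac{20}3\ge\mu_{1,1}R^2 .
\]
If $H\le2R/3$, then $\diam D\le\sqrt{13}\,R/3<1.21R$. The last assertion follows from Theorem \ref{th:main} (iii).
\end{proof}

Let $\calH$ be the space of functions on $D$ for which the numerator of \eqref{rayleigh} with $m=1$ is finite. Put
\[
\calE(f,h)=\int_D\bigl(\nabla f\cdot\nabla h+(r^{-2}-\mu)fh\bigr)\,r\,dr\,dz .
\]
Since $\mu$ is the lowest eigenvalue with $m=1$ and it is simple in $\calH$, there is $c_0>0$ such that
\begin{equation}\label{gap}
\calE(\psi,f)=0,\qquad \calE(f,f)\ge c_0\dist(f,\R\psi)^2,\qquad f\in\calH .
\end{equation}
The distance is taken in $L^2(D,r\,dr\,dz)$.

\begin{lemma}\label{lem:max}
Let $G\ne D$ be a non-empty open subset of $D$. Let $w$ be smooth near $\overline G\cap\{r>0\}$, let it solve \eqref{eq} in $G$, and assume that $w=\psi$ on $D\cap\partial G$. Denote by $\Gamma_G$ the set of points of $\Gamma\cap\overline G$ at which $w\ne\psi$. Then every point of $\Gamma_G$ is the centre of a disc whose intersection with $D$ lies in $G$. Moreover, neither of the following is possible:
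\begin{enumerate}
\item[(a)] $0\le w<\psi$ in $G$, and $\dn w\ge0$ a.e.\ on $\Gamma_G$;
\item[(b)] $w>\psi$ in $G$, $\overline G\subset\{r>0\}$, and $\dn w\le0$ a.e.\ on $\Gamma_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small disc centred at a point of $\Gamma_G$ meets $D$ in a connected set which intersects $G$ and does not intersect $\partial G$. This proves the first assertion.

Suppose that (a) or (b) holds. Put $\eta=|\psi-w|$ on $\overline G\cap\{r>0\}$ and $\eta=0$ elsewhere. Then $\eta$ is continuous on $D\cup\Gamma$ and belongs to $H^1(D\cap\{r>\varepsilon\})$ for all $\varepsilon>0$. Let $\chi(r)\in[0,1]$ be smooth, with $\chi=0$ for $r\le\varepsilon$, $\chi=1$ for $r\ge2\varepsilon$ and $|\chi'|\le2/\varepsilon$. By \eqref{gap} and Green's formula,
\[
\calE(\eta,\chi^2\eta)=\pm\calE(\psi-w,\chi^2\eta)=\mp\int_{\Gamma_G}\chi^2\eta\,\dn w\;r\le0,
\]
with the upper signs in case (a) and the lower signs in case (b). Hence
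\[
\calE(\chi\eta,\chi\eta)=\calE(\eta,\chi^2\eta)+\int_D(\chi')^2\eta^2r\,dr\,dz\le16\int_{D\cap\{r<2\varepsilon\}}\frac{\eta^2}{r}\,dr\,dz .
\]
The right-hand side tends to $0$ with $\varepsilon$, because $\eta\le\psi$ in case (a) and $\eta=0$ near the axis in case (b). By \eqref{gap}, $\eta$ is a multiple of $\psi$. This is impossible, since $\eta>0$ in $G$ and $\eta=0$ on $D\setminus G$.
\end{proof}

\begin{lemma}\label{lem:radius}
If $\psi(a,b)=1$ at a point $(a,b)\in D$, then $\mu a^2\ge10/3$ and $R^2\le2a^2$.
\end{lemma}

\begin{proof}
Suppose that $\sqrt\mu\,a<j'_{1,1}$. The function $w(r)=J_1(\sqrt\mu\,r)/J_1(\sqrt\mu\,a)$ solves \eqref{eq}, and $w>0$, $w'>0$ on $(0,a]$. Thus $\dn w\ge0$ on $\Gamma\cap\{r\le a\}$. Since $\psi\le1=w$ for $r=a$, Lemma \ref{lem:max} (a) shows that the set $D\cap\{r<a,\ \psi>w\}$ is empty. Therefore $\frac{\partial\psi}{\partial r}(a,b)\ge w'(a)>0$, which is impossible at an interior maximum. We conclude that $\mu a^2\ge(j'_{1,1})^2>10/3$. The second inequality now follows from Lemma \ref{lem:upper}.
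\end{proof}

\section{The comparison function}

In the rest of the paper we suppose, aiming at a contradiction, that
\begin{equation}\label{suppose}
\psi(P)=1\quad\text{at some point }P=(a,b)\in D .
\end{equation}

For $\tau>0$ the set $\{(r-a)^2+(z-b)^2<\tau r\}$ is a disc which contains $P$ and whose closure lies in $\{r>0\}$. These discs increase with $\tau$ and exhaust the half-plane. Let $\mathcal B$ be the largest of them contained in $D$. It touches $\Gamma$ at some point $Q$, and its tangent line at $Q$ is a supporting line of $D$.

The case when this line is vertical is simple, and we postpone it to Section 5. In Sections 3 and 4 we assume that the line meets the axis at a point $O=(0,z_O)$. After a reflection in the plane $z=0$ we may assume that $D$ lies below the line, so that $O$ lies above $Z_+$ or coincides with it. The power of $O$ with respect to the circle $\partial\mathcal B$ equals $a^2+(z_O-b)^2$. Hence $|O-Q|=|O-P|$, and by scaling we may assume that
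\[
|O-Q|=|O-P|=1 .
\]

We introduce polar coordinates by $r=\rho\sin\phi$, $z=z_O-\rho\cos\phi$, with unit vectors $e_\rho=(\sin\phi,-\cos\phi)$ and $e_\phi=(\cos\phi,\sin\phi)$. Let $\phi_0$ and $\phi_0+\delta$ be the angles of $P$ and $Q$. Then $0<\phi_0<\phi_0+\delta\le\pi/2$ and $D\subset\{0<\phi<\phi_0+\delta\}$. We mostly use the variable
\[
t=\phi_0-\phi\in[-\delta,\phi_0),
\]
which equals $-\delta$ at $Q$, vanishes at $P$ and increases towards the axis. We have $a=\sin\phi_0$, and we put $\lambda=a^{-2}$. Lemma \ref{lem:radius} gives
\begin{equation}\label{parameters}
\mu\ge3\lambda,\qquad \sin(\phi_0+\delta)\le R\le\sqrt2\,a .
\end{equation}
We regard
\[
C=\cot\phi,\qquad S=\frac1{\sin^2\phi}=1+C^2,\qquad q=S-\lambda
\]
as functions of $t$. Then $C'=S$ and $S'=q'=2CS$.

Define $g(\rho)$ and $p(t)$ by
\begin{align}
\label{odeg}
&g''+\frac2\rho\,g'+\Bigl(\mu-\frac\lambda{\rho^2}\Bigr)g=0, && g(1)=1,\quad g'(1)=0,\\
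\label{odep}
&p''-Cp'-qp=0, && p(0)=1,\quad p'(0)=0 .
\end{align}
Separation of variables in spherical coordinates shows that
\[
w=g(\rho)\,p(t)
\]
solves \eqref{eq} for $r>0$. Clearly $w(P)=1$ and $\nabla w(P)=0$. The constant $\lambda$ is chosen so that $p$ has an inflection point at $0$. As we will see, this gives $w>1\ge\psi$ on the arc $\{\rho=1,\ t>0\}$, so that the set $\{\psi>w\}$ cannot cross this arc.

Let $(\rho_1,\rho_2)$, with $0\le\rho_1<1<\rho_2\le\infty$, be the largest interval containing $1$ on which $g>0$. Put
\[
A(\rho)=-\frac{\rho g'(\rho)}{g(\rho)},\qquad B(t)=\frac{p'(t)}{p(t)} .
\]
These functions satisfy the Riccati equations
\begin{equation}\label{riccati}
\rho A'=A^2-A+\mu\rho^2-\lambda,\qquad B'=B(C-B)+q .
\end{equation}

\begin{lemma}\label{lem:g}
The radial factor has the following properties.
\begin{enumerate}
\item[(a)] $A\ge\lambda(\rho^2-1)$ on $[1,\rho_2)$ and $A\le\lambda(\rho^2-1)$ on $(\rho_1,1]$. In particular, $g$ increases on $(\rho_1,1]$ and decreases on $[1,\rho_2)$.
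\item[(b)] $\rho A'\ge2A$ and $A\ge2\log(1/g)$ on $[1,\rho_2)$.
\item[(c)] $(1-c)^2\rho g'(\rho)\ge3(\rho-c)(1-g(\rho))$ for $\rho\in(\rho_1,1)$ and $c\in[0,\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F=A-\lambda(\rho^2-1)$. By \eqref{riccati} and \eqref{parameters}, $(\rho F)'=A^2+(\mu-3\lambda)\rho^2\ge0$. Since $F(1)=0$, the assertion follows.

(b) Let $Y=\rho A'-2A=A^2-3A+\mu\rho^2-\lambda$. Then $Y(1)>0$ and
\[
\rho Y'=(2A-1)Y+2A^2+2\lambda .
\]
Hence $Y>0$ on $[1,\rho_2)$. Integrating $A'\ge2A/\rho=-2g'/g$ we get the second inequality.

(c) Put $\rho_*=1/\sqrt3$. For $\rho\ge\rho_*$ we have $(\rho^2g')'=-(\mu\rho^2-\lambda)g\le0$. Therefore
\begin{equation}\label{g1}
1-g(\rho)\le\rho^2g'(\rho)\int_\rho^1\frac{dx}{x^2}=\rho(1-\rho)g'(\rho),\qquad \rho\in[\rho_*,1)\cap(\rho_1,1).
\end{equation}
For $\rho_1<\rho\le\rho_*$, part (a) gives $\lambda g\le\rho g'/(1-\rho^2)$. By \eqref{odeg} and \eqref{parameters},
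\[
-g''\ge\frac{2g'}{\rho}-\frac{1-3\rho^2}{\rho^2}\,\lambda g\ge\frac{1+\rho^2}{\rho(1-\rho^2)}\,g'\ge\frac{16}5\,g' .
\]
The last step holds because $16\rho^3\ge12\rho-4$, so that $16\rho^3+5\rho^2-16\rho+5\ge5\rho^2-4\rho+1>0$. Thus $g'-\frac{16}5(1-g)$ is nonincreasing on $(\rho_1,\rho_*]$. By \eqref{g1} it is nonnegative at $\rho_*$. Hence
\begin{equation}\label{g2}
g'(\rho)\ge\tfrac{16}5\,(1-g(\rho)),\qquad \rho_1<\rho\le\rho_* .
\end{equation}
Now note that $(1-c)^2\ge4(\rho-c)(1-\rho)$. For $\rho\ge\rho_*$ this inequality and \eqref{g1} give (c). For $1/2\le\rho\le\rho_*$ we combine it with \eqref{g2} and with $\frac{64}5\rho(1-\rho)>\frac{64}5\cdot0.24>3$. For $\rho\le1/2$ we use \eqref{g2} and $\rho(1-c)^2\ge\rho-2\rho c\ge\rho-c$.
\end{proof}

\begin{lemma}\label{lem:p}
We have $p>0$ and $p'\ge0$ on $[-\delta,\phi_0)$. Moreover:
\begin{enumerate}
\item[(a)] $B(t)\le\lambda|t|$ for $t\in[-\delta,0]$.
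\item[(b)] $0<B<C$, $B'>0$ and $B^2\le2B'\log p$ on $(0,\phi_0)$.
\item[(c)] $\displaystyle p(t)\ge1+\frac{(1-\cos t)^2}{3\sin t}\,C(t)$ for $t\in(0,\phi_0)$. In particular, $p>1$ on $(0,\phi_0)$ and $p(t)\to\infty$ as $t\to\phi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{odep} can be written as
\begin{equation}\label{divp}
(p'\sin\phi)'=qp\sin\phi .
\end{equation}

(a) We first check that $\delta\le\sqrt2\,a$. If $\phi_0\ge\pi/4$, then $\delta\le\pi/4<1\le\sqrt2\,a$. If $\phi_0<\pi/4$, then $\sin2\phi_0>\sqrt2\,a\ge\sin(\phi_0+\delta)$, so $\delta<\phi_0\le\tan\phi_0\le\sqrt2\,a$.

By \eqref{parameters} we have $-\lambda/2\le q\le0$ on $[-\delta,0]$. We integrate \eqref{divp} backwards from $0$ and use the fact that $\sin\phi$ decreases in $t$. As long as $p$ stays positive, we get $0\le p'\le\lambda|t|/2$ and $1\ge p\ge1-\lambda t^2/4\ge1/2$. Hence these bounds hold on all of $[-\delta,0]$, and (a) follows.

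(b) On $(0,\phi_0)$ we have $q>0$, so \eqref{divp} gives $p'>0$ and $B>0$. By \eqref{riccati}, $(C-B)'=\lambda-B(C-B)$. Since $C-B>0$ at $t=0$, it stays positive. Thus $0<B'\le C^2/4+q\le5S/4$. Differentiating \eqref{riccati} we obtain
\begin{align*}
B''&=(C-2B)B'+SB+2CS,\\
B'''&=(C-2B)B''+2(S-B')B'+2S^2+2CSB+4C^2S .
\end{align*}
Here $(S-B')B'\ge-5S^2/16$, so $B'''>(C-2B)B''$. As $B''(0)>0$, we get $B''>0$. Hence $(2B'\log p-B^2)'=2B''\log p\ge0$. The function in brackets vanishes at $0$, which proves (b).

(c) In this part we write $c=\cos t$ and $h(t)=(1-c)^2/\sin t$. Then
\begin{equation}\label{h}
h=\frac{1-c}{1+c}\,\sin t,\qquad h'=\frac{2+c}{(1+c)^2}\,\sin^2t,\qquad h''=\Bigl(1+\frac2{(1+c)^2}\Bigr)\sin t .
\end{equation}
Let $Mf=f''-Cf'-qf$. We have $M1=-q$ and $MC=\lambda C$, so that
\[
M(hC)=\lambda hC+h''C+h'(2+C^2).
\]
Since $\phi+t=\phi_0<\pi/2$, we have $\sin\phi\le a\le1$, $\sin\phi\le c$ and $\cos\phi\ge\sin t$. Together with \eqref{h} this gives
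\begin{align*}
\frac{a\sin^2\phi}{\cos\phi}\,M(hC)
&=\frac{h\sin\phi}{a}+ah''\sin\phi+\frac{ah'(1+\sin^2\phi)}{\cos\phi}\\
&\le h+ch''+\frac{h'(1+c^2)}{\sin t}
=\frac{3+4c+3c^2+2c^3}{(1+c)^2}\,\sin t\le3\sin t .
\end{align*}
On the other hand,
\[
q=C^2-\cot^2\phi_0\ge C(C-\cot\phi_0)=\frac{\cos\phi\,\sin t}{a\sin^2\phi}.
\]
Thus $M(hC)\le3q$, and $f=p-1-hC/3$ satisfies $Mf\ge0$ and $f(0)=f'(0)=0$. Integrating $(f'\sin\phi)'=(qf+Mf)\sin\phi$ twice, we get a Volterra equation for $f$ with a nonnegative kernel and a nonnegative free term. Hence $f\ge0$.
\end{proof}

\section{Normal derivative of the comparison function}

Let $W=w$ for $\rho_1<\rho<\rho_2$ and $W=0$ otherwise. This function is continuous and nonnegative on $D\cup\Gamma$. In this section we follow $\Gamma$ from $Z_+$ to $Z_-$ and determine the sign of $\dn w$ on the relevant parts of $\Gamma\cap\{W>0\}$.

For $t\in(-\delta,\phi_0)$ the ray from $O$ with angle $\phi_0-t$ meets $D$ in an open segment. Let $X(t)$ be the endpoint of this segment which is farther from $O$, and let $\varrho(t)=|X(t)-O|$. The points $X(t)$ form an open arc $\Gamma_-\subset\Gamma$ which ends at $Z_-$. The remaining part $\Gamma_+=\Gamma\setminus\Gamma_-$ consists of the arc from $Z_+$ to $Q$ and, possibly, of a segment of the line $OQ$ beyond $Q$.

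\begin{lemma}\label{lem:north}
We have $\dn w\le0$ a.e.\ on $\Gamma_+\cap\{W>0\}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{dnw}
\dn w=g'p\;n\cdot e_\rho-\rho^{-1}gp'\;n\cdot e_\phi .
\end{equation}
On the line $OQ$ we have $n=e_\phi$, so $\dn w\le0$ there.

On the arc from $Z_+$ to $Q$ both $r$ and $z_O-z$ are nonnegative and nondecreasing. Hence $\rho\le1$ and $g'\ge0$. By convexity, $n=(\sin\gamma,\cos\gamma)$ on this arc, with $0\le\gamma\le\pi/2-\phi_0-\delta$. Therefore $n\cdot e_\rho=-\cos(\gamma+\phi)\le0$ and $n\cdot e_\phi=\sin(\gamma+\phi)\ge0$, and the assertion follows from \eqref{dnw}.
\end{proof}

We turn to $\Gamma_-$. Since $D$ is convex, $\varrho$ is locally Lipschitz and has a right-continuous right derivative $\varrho'$. Put
\[
s(t)=-\frac{\varrho'(t)}{\varrho(t)}=\tan\alpha(t),\qquad |\alpha(t)|<\frac\pi2 .
\]
The vector $n=e_\rho\cos\alpha-e_\phi\sin\alpha$ is the outer normal of a supporting line of $D$ at $X(t)$. Its polar angle is $\phi-\alpha=\phi_0-(t+\alpha)$. Convexity of $D$ therefore implies that
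\begin{equation}\label{convex}
t+\alpha(t)\ \text{ is nondecreasing.}
\end{equation}
If $\rho_1<\varrho(t)<\rho_2$, then \eqref{dnw} takes the form
\begin{equation}\label{Phi}
\dn w=\frac{w\cos\alpha}{\varrho}\,\Phi(t),\qquad \Phi(t)=s(t)B(t)-A(\varrho(t)).
\end{equation}
We denote
\[
T=\{t\in(-\delta,\phi_0):\ \rho_1<\varrho(t)<\rho_2,\ \Phi(t)>0\}.
\]

\begin{lemma}\label{lem:cap}
If $t\in(-\delta,0]$, then $\varrho(t)\ge1$ and $t\notin T$.
\end{lemma}

\begin{proof}
Let $\gamma=\delta/2$. Let $\mathcal B'$ be the disc tangent to the line $OQ$ at $Q$ and to the line $OP$ at $P$. Its centre has polar coordinates $(1/\cos\gamma,\ \phi_0+\gamma)$ and its radius is $\tan\gamma$. The discs $\mathcal B$ and $\mathcal B'$ touch the line $OQ$ at $Q$ from the same side, and $P\in\mathcal B$. Hence $\mathcal B'\subset\mathcal B\subset D$.

Put $\beta=|t|-\gamma\in[-\gamma,\gamma]$. The supporting line at $X(t)$ does not meet $\mathcal B'$, so
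\[
\varrho\cos\alpha\ge\frac{\cos(\beta-\alpha)}{\cos\gamma}+\tan\gamma .
\]
Equivalently, $\varrho\cos\gamma\ge\cos\beta+s\sin\beta+\sqrt{1+s^2}\,\sin\gamma$. It follows that
\[
(\varrho-1)\cos\gamma\ge s\sin\beta+|s|\sin\gamma\ge0 .
\]
Thus $\varrho\ge1$. Suppose that $\varrho<\rho_2$. If $s\le0$, then $\Phi\le-A\le0$. If $s>0$, then
\[
(\varrho-1)\cos\gamma\ge2s\sin\frac{|t|}2\,\cos\Bigl(\gamma-\frac{|t|}2\Bigr)\ge\frac{s|t|}2\cos\gamma .
\]
By Lemmas \ref{lem:g} (a) and \ref{lem:p} (a) we get $A(\varrho)\ge2\lambda(\varrho-1)\ge\lambda s|t|\ge sB$, that is, $\Phi\le0$.
\end{proof}

The next lemma shows that, outside the unit circle, a positive normal derivative remains positive until $W$ reaches the value $1$.

\begin{lemma}\label{lem:outer}
Let $0<t_1<t_2\le\phi_0$ and $t_1\in T$. Assume that $\varrho(t)>1$ and $W(X(t))<1$ for all $t\in[t_1,t_2)$. Then $[t_1,t_2)\subset T$, and $\varrho$ decreases on this interval.
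\end{lemma}

\begin{proof}
Let $t_3\le t_2$ be maximal with $[t_1,t_3)\subset T$. By right-continuity, $t_3>t_1$. On $[t_1,t_3)$ we have $sB>A>0$, so $\varrho$ decreases. Suppose that $t_3<t_2$. Then $1<\varrho<\rho_2$ on $[t_1,t_3]$, and the function
\[
\omega(t)=\arctan\frac{A(\varrho(t))}{B(t)}
\]
is Lipschitz on this interval. The condition $\Phi>0$ means that $\alpha>\omega$.

Since $gp<1$, Lemmas \ref{lem:g} (b) and \ref{lem:p} (b) give
\[
AB'\ge2B'\log(1/g)\ge2B'\log p\ge B^2,\qquad sB\,\varrho A'\ge2A^2
\]
on $[t_1,t_3)$. Hence, almost everywhere on this interval,
\[
(t+\omega)'=1-\frac{sB\,\varrho A'+AB'}{A^2+B^2}\le0 .
\]
By \eqref{convex}, the difference $\alpha-\omega=(t+\alpha)-(t+\omega)$ is nondecreasing on $[t_1,t_3]$. Thus $t_3\in T$, and by right-continuity $t_3$ is not maximal. This contradiction shows that $t_3=t_2$.
\end{proof}

\begin{lemma}\label{lem:inner}
If $t>0$, $\rho_1<\varrho(t)<1$ and $W(X(t))<1$, then $\Phi(t)\ge0$.
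\end{lemma}

\begin{proof}
Here $A(\varrho)<0$, so we may assume that $s<0$. Let $c=\cos t$. The point $P$ lies on the inner side of the supporting line at $X(t)$. Thus $\cos(t+\alpha)\le\varrho\cos\alpha$, that is,
\[
0<|s|\le\frac{\varrho-c}{\sin t}.
\]
By Lemma \ref{lem:p} (b) and (c), $B<C\le3(p-1)\sin t/(1-c)^2$. We also have $p-1<(1-g)/g$. Using Lemma \ref{lem:g} (c) we obtain
\[
|s|B\le\frac{3(\varrho-c)}{(1-c)^2}\cdot\frac{1-g}{g}\le\frac{\varrho g'}{g}=-A(\varrho).\qedhere
\]
\end{proof}

We now put these facts together.

\begin{lemma}\label{lem:structure}
Assume that $T\ne\emptyset$ and let $t_*=\inf T$. Then $t_*>0$, and there is $t^*\in[t_*,\phi_0)$ with the following properties:
\begin{enumerate}
\item[(a)] $(t_*,t^*)\subset T$, and $\varrho\le\rho_2$ on $[t_*,t^*]$;
\item[(b)] $W\ge1$ on $D\cap\partial K$, where $K=D\cap\{t\ge t^*,\ \rho\ge1\}$.
\end{enumerate}
\end{lemma}

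\begin{proof}
By Lemma \ref{lem:cap}, $T\subset(0,\phi_0)$. Since $P\in D$, we have $\varrho(0)>1$. As $t\to0$, the function $s$ stays bounded and $B\to0$, while $A(\varrho)\ge\lambda(\varrho^2-1)$ stays away from $0$ wherever it is defined. Hence $t_*>0$.

We claim that $\varrho(t_*)\ge1$. Otherwise there would be $t\in(0,t_*)$ with $\rho_1<\varrho(t)<1$ and $s(t)>0$, and such a $t$ belongs to $T$. Clearly also $\varrho(t_*)\le\rho_2$.

Let $t^*$ be the first $t\ge t_*$ with $W(X(t))\ge1$, and let $t^*=\phi_0$ if there is no such $t$. If $t^*=t_*$, then (a) is already proved. Suppose that $t^*>t_*$. On $[t_*,t^*)$ we have $W(X(t))<1<p(t)$, so $\varrho\ne1$, and therefore $\varrho>1$. We apply Lemma \ref{lem:outer} with $t_2=t^*$ and with $t_1\in T$ equal or arbitrarily close to $t_*$. It shows that $(t_*,t^*)\subset T$ and that $\varrho$ decreases on this interval. Thus $g(\varrho(t))$ is positive and increasing there. Since $p(t)\to\infty$ as $t\to\phi_0$, we get $t^*<\phi_0$. This proves (a).

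The set $D\cap\partial K$ is contained in the union of the arc $\{\rho=1,\ t\ge t^*\}$ and the segment $\{t=t^*,\ 1\le\rho\le\varrho(t^*)\}$. On the arc, $W=p>1$. On the segment, $W\ge W(X(t^*))\ge1$, because $g$ decreases on $[1,\rho_2)$.
\end{proof}

\section{Location of the maximum}

We still assume \eqref{suppose}, but now we allow the tangent line at $Q$ to be vertical. The following proposition collects what is needed for the final argument.

\begin{proposition}\label{prop:key}
There are a solution $w$ of \eqref{eq} in $\{r>0\}$, a continuous function $W\ge0$ on $D\cup\Gamma$ with $W=w$ wherever $W>0$, and an open arc $\Gamma_0\subset\Gamma$, such that:
\begin{enumerate}
\item[(i)] $W(P)=1$, $\nabla W(P)=0$, and $W>1$ at some points arbitrarily close to $P$;
\item[(ii)] $\dn w\le0$ a.e.\ on $\Gamma_0\cap\{W>0\}$;
\item[(iii)] every component $U$ of $D\cap\{\psi>W\}$ with $P\in\partial U$ contains a path which ends at a point of $\Gamma_0$.
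\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Case 1: the tangent line at $Q$ is not vertical.} We take $w$ and $W$ from Sections 3 and 4. If $T=\emptyset$, we put $t_*=t^*=\phi_0$ and $K=\emptyset$. Otherwise $t_*$, $t^*$ and $K$ are given by Lemma \ref{lem:structure}. Let
\[
\Gamma_0=\Gamma_+\cup\{X(t):\ -\delta<t<t_*\}.
\]
Property (i) follows from the definition of $w$ and Lemma \ref{lem:p} (c). Property (ii) follows from Lemma \ref{lem:north} and \eqref{Phi}.

Let $U$ be as in (iii). In $U$ we have $W<\psi\le1$, so $U$ does not meet $\partial K$, by Lemma \ref{lem:structure} (b). Since $t^*>0$, the point $P$ is not in $\overline K$. Therefore
\begin{equation}\label{UK}
U\cap K=\emptyset .
\end{equation}
There are three possibilities.

(a) The set $U$ contains a point with $\rho\le\rho_1$. The pole $Z_+$ is the unique point of $\overline D$ nearest to $O$, so the points of $\Gamma_+$ close to $Z_+$ satisfy $\rho<\rho_1$. We join the given point to one of them by a segment. On this segment $W=0$. Hence the segment lies in $U$, except for its endpoint on $\Gamma_0$.

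(b) The set $U$ contains a point with coordinates $(\rho,t)$, where $\rho\ge\rho_2$. By \eqref{UK} we have $t<t^*$. Since $\varrho(t)>\rho_2$, Lemma \ref{lem:structure} (a) gives $t<t_*$. On the radial segment from the given point to $X(t)\in\Gamma_0$ we have $W=0$, so this segment is the required path.

(c) We have $\rho_1<\rho<\rho_2$ throughout $U$. Then $W=w$ on $\overline U\cap\{r>0\}$. By Lemma \ref{lem:max} (a), $\dn w<0$ on a subset of $\Gamma_U$ of positive length. Choose a point $X$ of this subset at which $\Gamma$ has a tangent, and which is different from $X(t_*)$ and $X(t^*)$ if $T\ne\emptyset$. Then $W(X)<\psi(X)\le1$, and all points of $D$ close to $X$ belong to $U$. It suffices to show that $X\in\Gamma_0$.

Suppose not. Then $X=X(t)$ with $t>t_*$. Since $\dn w(X)<0$, we have $t\notin T$, and so $t>t^*$. The case $\varrho(t)>1$ is excluded by \eqref{UK}. The case $\varrho(t)=1$ is excluded because then $W(X)=p(t)>1$. The case $\rho_1<\varrho(t)<1$ is excluded by Lemma \ref{lem:inner}. Finally, if $\varrho(t)=\rho_1$, then \eqref{dnw} gives $\dn w=g'p\cos\alpha\ge0$. Thus $X\in\Gamma_0$, and (iii) is proved.

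\medskip
\textbf{Case 2: the tangent line at $Q$ is vertical.} The centre of $\mathcal B$ has height $b$, so $Q=(R,b)$. For $X=(r,z)\in\Gamma$ the inequality $(Q-X)\cdot n\le0$ gives
\begin{equation}\label{vertical}
(z-b)\,n_z\ge(R-r)\,n_r\ge0 .
\end{equation}
Let $\kappa=(\mu-a^{-2})^{1/2}$, which is positive by Lemma \ref{lem:radius}. Define $v(r)$ by
\[
(rv')'=r\,(r^{-2}-a^{-2})\,v,\qquad v(a)=1,\quad v'(a)=0 .
\]
Then $v>1$ and $v'<0$ on $(0,a)$. On $[a,R]\subset[a,\sqrt2\,a]$ we integrate as in the proof of Lemma \ref{lem:p} (a). This gives $0\le-v'\le(r-a)/(2a^2)$ and $v\ge1-(r-a)^2/(4a^2)>0$.

The function $w=v(r)\cos(\kappa(z-b))$ solves \eqref{eq}. Let $W=w$ for $\kappa|z-b|<\pi/2$ and $W=0$ otherwise, and let $\Gamma_0=\Gamma$. Property (i) is clear, and (ii) follows from \eqref{vertical} and $n_r\ge0$. Let $U$ be as in (iii). If $U$ contains a point with $\kappa|z-b|\ge\pi/2$, we move vertically away from the line $z=b$ until we reach $\Gamma$. Otherwise Lemma \ref{lem:max} (a) shows that $\Gamma_U\ne\emptyset$, and every point of $\Gamma_U$ is the end of a path in $U$.
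\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
Suppose that \eqref{suppose} holds, and take $w$, $W$ and $\Gamma_0$ from Proposition \ref{prop:key}. Let $f=\psi-W$. Near $P$ this function solves \eqref{eq}, and $f(P)=0$, $\nabla f(P)=0$. It does not vanish identically near $P$, because $\psi\le1$ while $W$ takes values greater than $1$. By the Hartman--Wintner theorem \cite{HW1953}, the zero set of $f$ near $P$ consists of $2j$ arcs issuing from $P$, where $j\ge2$ is the order of vanishing. These arcs divide a neighbourhood of $P$ into sectors in which the sign of $f$ alternates.

Choose two different sectors in which $f>0$. If they lie in the same component of $D\cap\{f>0\}$, there is a Jordan curve $J\subset D$ which leaves $P$ through one of them, returns through the other, and satisfies $f>0$ on $J\setminus\{P\}$. If they lie in different components, Proposition \ref{prop:key} (iii) gives two simple arcs from $P$ to $\Gamma_0$, one through each sector, on which $f>0$ apart from the endpoints. We join their ends by a closed subarc of $\Gamma_0$, possibly reduced to a point, and again obtain a Jordan curve $J$.

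In both cases $J\subset D\cup\Gamma_0$ and $f\ge0$ on $J\cap D$. Let $E$ be the domain bounded by $J$. Since $D$ is convex, we have $E\subset D$, and so $\overline E\subset D\cup\Gamma_0$. Near $P$ there is a sector with $f<0$ on each side of $J$. Hence $E$ contains a component $G$ of $D\cap\{f<0\}$.

In $G$ we have $w=W>\psi$, and $w=\psi$ on $D\cap\partial G$. Moreover, $\overline G\subset\{r>0\}$ and $\Gamma_G\subset\Gamma_0\cap\{W>0\}$. By Proposition \ref{prop:key} (ii), $\dn w\le0$ a.e.\ on $\Gamma_G$. This contradicts Lemma \ref{lem:max} (b).

Thus $\psi<1$ in $D$. Since $\psi=0$ on the axis, the value $1$ is attained only on $\Gamma$. Consequently $u=\psi\cos\theta$ satisfies $|u|<1$ in $\Omega$ and takes both values $\pm1$ on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii), (iii)]
By \eqref{mu2} and the inequality $\mu_{m,1}>\mu_{1,1}$ for $m\ge2$, every second eigenfunction has the form
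\[
u=u_0(r,z)+c\,\psi(r,z)\cos(\theta-\theta_0),
\]
where $u_0$ is either zero or an axisymmetric second eigenfunction. If $u$ is odd with respect to a plane containing the axis, then its mean $u_0$ over $\theta$ vanishes. If $\mu_{1,1}<\mu_{0,1}$, then $u_0=0$ for every second eigenfunction, and the eigenspace is spanned by $\psi\cos\theta$ and $\psi\sin\theta$. In either case a rotation about the axis turns $u$ into a non-zero multiple of $\psi\cos\theta$, and \eqref{HS} follows from part (i).
\end{proof}

\end{document}
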